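# Exponentially convergent cluster method for the Mott lobes of lattice bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite clusters determine the Mott-insulator boundaries of the Bose-Hubbard model with an error that is exponentially small in their linear size $L$. The cluster is made periodic in every direction, and its response to a weak mean field serves as an error estimate. The result holds for hypercubic lattices of any dimension and for the honeycomb lattice, at every integer filling and at every tunneling strength below the tip of the lobe. The two-sided error bound is explicit and involves only quantities of the cluster itself. In contrast, the cluster Gutzwiller method has an error of at least order $L^{-2}$ already in second-order perturbation theory. The main tool is an inequality between the susceptibilities of a periodic cluster and of a larger cluster that covers it.

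---

The transition between a superfluid and a Mott insulator [1,2] is a standard benchmark for theories of bosons in optical lattices. Its location is known accurately from quantum Monte-Carlo simulations [3] and strong-coupling series [4]. Cluster mean-field theories [5,6] are a cheaper alternative. In particular, Lühmann's cluster Gutzwiller method [6] comes close to the Monte-Carlo results for square and cubic lattices. Its remaining error is estimated by a linear extrapolation in the fraction of exactly treated bonds [6,7]. This extrapolation is still in use [8], but it provides no error bound.

Rigorous results cover other aspects of the problem. The Mott phase has been established at small tunneling [9], and the single-site Gutzwiller functional has been analyzed in detail [10]. Local ground-state observables have exponentially small finite-size errors if the gap survives the removal of the boundary bonds [11]. This does not locate a phase boundary, where the gap closes and an added particle spreads over the whole system. For particle masses in field theory, Lüscher derived exponentially small finite-size corrections to all orders of perturbation theory [12].

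Here, we prove a nonperturbative bound of Lüscher's type for the boundaries of the Mott lobes. We build on the dimer representation and the Simon-Lieb inequality that Heeney, Lis, Ryan, and Ueltschi recently obtained for the spin-1/2 XY model [13]. The new ingredient is a switching argument between dimer models on a cluster and on its cover. It is related to the unfolding of paths used for self-avoiding walks and the Ising model on high-dimensional tori [14,15], but it has to work without monotonicity in the couplings.

We first calculate the error of the cluster Gutzwiller method. Then we introduce the periodic scheme and state its accuracy. The proofs follow in Sec. IV. No numerical results are used.

## I. The Cluster Gutzwiller Approach

On a cluster $\Lambda$, the Bose-Hubbard Hamiltonian is

$$
\hat H=-J\sum_{\langle x,y\rangle}(\hat b_x^\dagger\hat b_y+\hat b_y^\dagger\hat b_x)+\frac U2\sum_x\hat n_x(\hat n_x-1)-\mu\sum_x\hat n_x ,
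\tag{1}
$$

with $U>0$ and $J\ge0$. We fix an integer filling $n\ge1$. Let $\Psi$ be the lowest state with $N=n|\Lambda|$ particles and $E_\Psi$ its energy. The Green function and the static response are

$$
G(x,y;\tau)=\begin{cases}\langle\hat b_y\,e^{-\tau(\hat H-E_\Psi)}\hat b_x^\dagger\rangle,&\tau>0,\\ \langle\hat b_x^\dagger\,e^{\tau(\hat H-E_\Psi)}\hat b_y\rangle,&\tau<0,\end{cases}
\qquad \chi(x,y)=\int G(x,y;\tau)\,d\tau .
\tag{2}
$$

Both are nonnegative and symmetric in $x,y$.

Let $z$ be the coordination number of the lattice. In Ref. [6], site $j$ of a connected cluster has $\nu_j$ bonds to the mean field, which is updated on a target site $t$. The Mott state becomes unstable when one iteration reproduces an infinitesimal field:

$$
J\sum_j\nu_j\,\chi(t,j)=1 .
\tag{3}
$$

We expand the upper boundary $\mu_+^{\rm CG}$ given by Eq. (3) for a fixed cluster. Near $(\mu,J)=(nU,0)$, degenerate perturbation theory gives the matrix $\mathsf X=(\chi(x,y))$ in the form $W^T(h-\mu)^{-1}W+Q$. The matrices $W,h,Q$ are analytic, with $W=\sqrt{n+1}$ and $h=nU$ at $J=0$. Hence

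$$\mathsf X^{-1}=W^{-1}(h-\mu)\,[1+W^{-T}QW^{-1}(h-\mu)]^{-1}W^{-T}$$

is analytic at this point.

Let $A$ be the adjacency matrix of the cluster, and let $\chi_0=(\mu+U)/[(nU-\mu)(\mu-(n-1)U)]$ be the atomic response. At order $J^2$, the off-diagonal elements of $\mathsf X$ are those of $\chi_0^3A^2$. The diagonal receives the same contribution from every adjacent bond. Inversion therefore gives, for a cluster-independent function $\sigma$,

$$
\mathsf X^{-1}=\chi_0^{-1}-JA+J^2\sigma(\mu)\,\mathrm{diag}(z-\nu_j)+O(J^3).
\tag{4}
$$

For two sites, the pole lies at the addition energy $nU-(n+1)J+n(3n+2)J^2/2U+O(J^3)$. This fixes $(n+1)\sigma(nU)=n(5n+4)/2U$.

Acting on the constant vector, Eq. (4) yields

$$\mathsf X^{-1}\mathbf 1=\gamma\mathbf 1+(J-J^2\sigma)\nu+O(J^3),\qquad \gamma=\chi_0^{-1}-zJ+zJ^2\sigma .$$

A fully periodic cluster has $\nu=0$, so its boundary is at $\gamma=O(J^3)$. By Theorem 2 below, the same is true of the exact boundary $\mu_+(\infty)$, in agreement with Ref. [4].

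For $\nu\ne0$, Eq. (3) is solved at leading order by $nU-\mu=z(n+1)J$, because $(z-A)\mathbf 1=\nu$. There, $J\mathsf X=(z-A)^{-1}+O(J)$. Multiplying the last display by $\mathsf X$ and using Eq. (3), we find $\gamma=z\sigma J^2/\mathcal T+O(J^3)$ with $\mathcal T=z[(z-A)^{-1}\mathbf 1]_t$. Since $\partial_\mu\gamma=-1/(n+1)+O(J)$,

$$
\mu_+(\infty)-\mu_+^{\rm CG}=\frac{z\,n(5n+4)}{2\,\mathcal T}\,\frac{J^2}{U}+O(J^3).
\tag{5}
$$

Here $\mathcal T$ is the mean number of steps that a random walk from $t$ needs to leave through a mean-field bond. A $d$-dimensional hypercubic cluster with an open direction of length $L$ has $\mathcal T\le d(L+1)^2/4$. Thus the $J^2$ coefficient of the error decays no faster than $L^{-2}$, even if all other directions are periodic.

## II. The Periodic Cluster Approach

We now close the cluster in every direction. Let $\Lambda_L$ consist of $L^d$ unit cells of the hypercubic lattice or of the honeycomb lattice ($d=2$). We measure distances in the maximum norm in the first case and by graph distance in the second. The shortest distance between identified sites is $\ell=L$ or $\ell=2L$, respectively. We assume $\ell\ge5$. All sites of $\Lambda_L$ are equivalent.

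With $E(N)$ the lowest $N$-particle energy at $\mu=0$, the boundaries and the gap of the cluster are

$$
\mu_+(L)=E(N+1)-E(N),\quad \mu_-(L)=E(N)-E(N-1),\quad \Delta_L=\mu_+(L)-\mu_-(L).
\tag{6}
$$

We call the interval $(\mu_-,\mu_+)$ the lobe of the cluster. We show below that $E(N)$ is convex, so $\Psi$ is the grand-canonical ground state exactly there. Inside the lobe we write $\delta_\pm=|\mu_\pm-\mu|$ and $\chi=\sum_y\chi(0,y)$.

Let $B_r$ be the block of sites within distance $r$ of the origin, and let $\partial B_r$ be the set of bonds leaving it. Define

$$
\varphi_r=J\sum_{\langle u,v\rangle\in\partial B_r}[\chi(0,u)+\chi(0,v)] .
\tag{7}
$$

This is the analog of the left side of Eq. (3). It is the gain of one iteration when a weak mean field acts on both ends of these bonds. Similar quantities are used as finite-size criteria in Refs. [13,16–18].

We set $r=\lfloor(\ell-3)/2\rfloor$ and abbreviate $\varphi=\varphi_r$. The cluster *passes the test up to $J$* if, for every tunneling strength in $[0,J]$, we have $\Delta_L>0$ and $\varphi<1$ at the center $\mu_0=(\mu_++\mu_-)/2$ of its lobe. Its error estimate is

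$$
\mathcal E_L=192\,(2^d-1)\,z\,n(n+1)\,\frac{U^2J\chi}{\Delta_L}\left(\frac{\varphi}{1-\varphi}\right)^{2},
\tag{8}
$$

with $\chi$ and $\varphi$ evaluated at $\mu_0$.

The justification of Eq. (8) has three parts: (i) a dimer representation of soft-core bosons, (ii) a comparison of a cluster with its covers, and (iii) the conversion of susceptibilities into phase boundaries. We state the results first.

## III. Bose-Hubbard Phase Boundaries

The Mott phase extends as far as the gap stays open uniformly in the system size. Accordingly, at fixed $U$, the tip of the lobe is

$$
J_c=\sup\Big\{J:\ \liminf_{L\to\infty}\ \min_{0\le J'\le J}\Delta_L(J')>0\Big\}.
\tag{9}
$$

**Theorem 1.** *For every $0<J<J_c$, the limits $\mu_\pm(\infty)=\lim_{L\to\infty}\mu_\pm(L)$ exist, and $\Delta=\mu_+(\infty)-\mu_-(\infty)>0$. Every sufficiently large cluster passes the test up to $J$ and satisfies*

$$
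|\mu_\pm(L)-\mu_\pm(\infty)|\le\mathcal E_L\le C\,e^{-\ell/\xi},\qquad \xi=1+\frac{22\,z\,nJU}{\Delta^2},
\tag{10}
$$

*where $C$ does not depend on $L$.*

**Theorem 2.** *If a cluster $\Lambda_L$ passes the test up to $J>0$, then $J<J_c$. If in addition $\mathcal E_L\le\Delta_L/4$, then*

$$
|\mu_\pm(L)-\mu_\pm(\infty)|\le\mathcal E_L .
\tag{11}
$$

Theorem 2 assumes nothing about the infinite lattice. A single cluster encloses each boundary from both sides, with an error given by the square of its own mean-field gain. Theorem 1 shows that this works along the whole lobe below the tip. An accuracy $\epsilon$ needs only a linear size of order $\xi\ln(1/\epsilon)$, whereas Eq. (5) requires a size of order $\epsilon^{-1/2}$.

For a fixed cluster and small $J$, we have $\varphi=O(J^{r+1})$. The test is then passed, so $J_c>0$, and $\mathcal E_L=O(J^{2r+3})$. For odd $\ell$ this is $O(J^\ell)$, the order at which tunneling around the cluster first becomes possible.

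The two theorems also show that the supremum of the couplings up to which $\Lambda_L$ passes the test is a lower bound on $J_c$ and converges to it.

## IV. Comparison of large clusters

### (i) Dimer representation

In the spirit of the Simon-Griffiths construction [19], we replace each lattice site $x$ by $K$ hard-core sites $i=(x,\alpha)$, called its copies. Let $\hat H_K=-\sum_{i,j}t_{ij}\hat a_i^\dagger\hat a_j$ with

- $t_{ij}=J/K$ between copies of neighboring sites,
- $t_{ij}=U/2$ between different copies of the same site,
- $t_{ii}=\mu-U(K-1)/2$.

For $J>0$, the Perron-Frobenius theorem makes the lowest state in each particle sector unique and positive. It is therefore invariant under permutations of the copies of any site. On invariant states with $m$ particles on a site, $\sum_{\alpha\ne\alpha'}\hat a_\alpha^\dagger\hat a_{\alpha'}=m(K-m)$. The operator $K^{-1/2}\sum_\alpha\hat a_\alpha$ has matrix elements $\sqrt{m(1-(m-1)/K)}$.

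On these states, $\hat H_K$ is thus Eq. (1) with this operator in place of $\hat b$. Its sector energies and its Green function $G_K$ converge to those of Eq. (1) as $K\to\infty$. By permutation symmetry, the Green function $g$ of the hard-core operators obeys

$$
\sum_\alpha g(x\alpha,y\alpha')=\sum_{\alpha'}g(x\alpha,y\alpha')=G_K(x,y),\qquad g(x\alpha,y\alpha')=\frac{G_K(x,y)}{K}\quad(x\ne y).
\tag{12}
$$

Next, we represent $\hat H_K$ by dimers (cf. Ref. [13]). Divide the time interval $[-\beta,\beta]$ into small steps $\varepsilon$. At each level $k$, a hard-core site has a white vertex $i_k^\circ$ and a black vertex $i_k^\bullet$. The edge $i_k^\circ i_k^\bullet$ has weight $\omega=1$, and the edge $i_k^\bullet j_{k+1}^\circ$ has weight $\omega=\delta_{ij}+\varepsilon t_{ij}$. We call edges with $i\ne j$ *hops*. The others, at most two at each vertex, are *straight*.

In a perfect matching, a site is either empty (the edge $i_k^\circ i_k^\bullet$ is used) or joined to both adjacent levels. The transfer matrix consists of permanents of submatrices of $1+\varepsilon t$ and equals $1-\varepsilon\hat H_K+O(\varepsilon^2)$. Removing a white vertex inserts $\hat a^\dagger$, and removing a black vertex inserts $\hat a$.

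For the first $n$ copies of each site, we remove the white vertices at the first level and the black vertices at the last level. This fixes a boundary state $\Phi$. Call the resulting graph $D$. Let $Z$ be the total weight of its perfect matchings, and let $Z(a;b)$ be the weight of matchings that miss exactly the white vertex $a$ and the black vertex $b$. We write $g(a,b)=Z(a;b)/Z$.

All inequalities are first derived on this finite graph. We then take $\varepsilon\to0$, $\beta\to\infty$, and $K\to\infty$, in this order. The first limit turns sums over levels into integrals. In the second, $g$ tends to the ground-state Green function. For $\mu$ in the lobe and large $K$, it is bounded by $e^{-\delta|\tau|}/\langle\Phi|\Psi_K\rangle^2$, where $\Psi_K$ is the ground state and $\delta>0$ is independent of $\beta$. In the third limit, $G_K\le(n+1)e^{-\delta|\tau|}$. Dominated convergence therefore applies to all time integrals.

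To *switch* a path that alternates between two matchings means to exchange its edges between them [20]. This preserves the product of their weights.

**Lemma 1.** *For distinct white vertices $a,a'$ and distinct black vertices $b,b'$,*

$$
Z(a,a';b,b')/Z\le g(a,b)\,g(a',b')+g(a,b')\,g(a',b).
\tag{13}
$$

*Proof.* Superimpose a matching that misses the four vertices on a perfect matching. The alternating path from $a$ starts and ends with an edge of the perfect matching, so it ends at $b$ or $b'$. Switching it maps the pair injectively to a pair counted on the right. ∎

The lemma holds for boundary states with any particle number. Place $a,a'$ at time $0$ and $b,b'$ at time $\tau$, take the first two limits, and let $\tau\to\infty$. All ground-state overlaps are positive, so the decay rates give $E(N+2)-E(N)\ge2[E(N+1)-E(N)]$. This persists for $K\to\infty$. Thus $E$ is convex, and in particular $\mu_-\ge E(1)-E(0)=-zJ$.

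The next lemma adapts the Simon-Lieb inequality [16,17], in the form proved in Ref. [13], to two different periodic clusters.

**Lemma 2.** *Let $\Lambda,\Lambda'$ be periodic clusters with $\ell,\ell'\ge2s+3$, and identify their blocks $B_{s+1}$. If $\mu$ lies in both lobes, then*

$$
\begin{aligned}
G'(0,y;\tau)\le{}&\mathbf 1_{y\in B_s}\,G(0,y;\tau)\\
&+J\sum_{\langle u,v\rangle\in\partial B_s}\int d\tau'\,\big[G(0,u;\tau')\,G'(v,y;\tau-\tau')+(u\leftrightarrow v)\big].
\end{aligned}
\tag{14}
$$

*Proof.* Let $M$ be perfect on $D$, and let $M'$ miss $a,b$ on $D'$, with $a$ at the origin. Follow the alternating path from $a$. If it reaches $b$ without leaving the block, switch it.

Otherwise, let $f$ be the first edge leaving the block, with white end $f^\circ$ and black end $f^\bullet$. Delete $f$ and switch the path before it. Whichever matching contained $f$, now $M$ misses $a,f^\bullet$ and $M'$ misses $f^\circ,b$. For given $f$ this map is injective. Hence

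$$g'(a,b)\le\mathbf 1_{b\in B_s}\,g(a,b)+\sum_f g(a,f^\bullet)\,\omega(f)\,g'(f^\circ,b).$$

Summing over copies with Eq. (12) and taking the limits gives Eq. (14). ∎

We measure the tails of the Green function by

$$
T_R=\sum_{|y|\ge R}\chi(0,y),\qquad S_R=\sup_{\tau,\ |y|\ge R}G(0,y;\tau).
$$

Here $T_0=\chi$, and $S_0\le n+1$ by the Cauchy-Schwarz inequality. For $R\ge s+1$, the first term of Eq. (14) is absent, so $T'_R\le\varphi_sT'_{R-s-1}$ and $S'_R\le\varphi_sS'_{R-s-1}$. Summing Eq. (14) over all $y$ and $\tau$ gives $\chi'\le\chi+\varphi_s\chi'$. For $\varphi_s<1$ and integers $m\ge0$, therefore,

$$
\chi'\le\frac{\chi}{1-\varphi_s},\qquad T'_{m(s+1)}\le\varphi_s^m\chi',\qquad S'_{m(s+1)}\le(n+1)\varphi_s^m .
\tag{15}
$$

### (ii) The covering inequality

The bounds (15) degenerate near the edge of the lobe. The following inequality remains useful there, because its right side can be evaluated at the center.

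**Lemma 3.** *Let $\Lambda=\Lambda_L$ and $\tilde\Lambda=\Lambda_{pL}$ with an integer $p\ge2$, and put $q=p^d$. Let $R\ge2$ and $\ell\ge2R+1$. If $\mu$ and $\mu_0$ lie in both lobes, then*

$$
\left|\frac1{\chi(\mu)}-\frac1{\tilde\chi(\mu)}\right|\le24\,(q-1)\,zUJ\;T_R(\mu_0)\,\tilde S_R(\mu_0).
\tag{16}
$$

*Proof.* The dimer graph $\tilde D$ projects onto $D$. Every vertex has $q$ lifts, denoted by tildes, which are permuted transitively by translations. A matching $M$ of $D$ lifts to a periodic matching of $\tilde D$. Fix a white vertex $a$ and a black vertex $b$ of $D$, and consider two families:

- **(I)** $M$ misses $a,b$; the matching $\tilde M$ of $\tilde D$ is perfect; and a lift $\tilde a$ is marked.
- **(II)** $M$ is perfect, and $\tilde M$ misses some lifts $\tilde a,\tilde b$.

Divided by $Z\tilde Z$, their total weights are $q\,g(a,b)$ and $\sum_{\tilde a,\tilde b}\tilde g(\tilde a,\tilde b)$.

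*Cancellation.* In either family, follow the path from $\tilde a$ that alternates between $\tilde M$ and the lift of $M$. It is self-avoiding and ends at a lift of $b$. Call it *clean* if no two of its vertices have the same projection.

For a clean path, we can switch $\tilde M$ along the path and $M$ along its projection. This exchanges the two families and preserves both the path and the weight. The clean members therefore cancel exactly:

$$
\Big|q\,g(a,b)-\sum_{\tilde a,\tilde b}\tilde g(\tilde a,\tilde b)\Big|\le\max(W_{\rm I},W_{\rm II}),
\tag{17}
$$

where $W_{\rm I}$ and $W_{\rm II}$ are the normalized weights of the remaining members.

*Family (I).* Let $\tilde u'$ be the first vertex whose projection $u$ was visited before, at $\tilde u$. The step into $\tilde u'$ belongs to $\tilde M$, since otherwise the $M$-partner of $u$ would have been repeated earlier. Thus $u$ is black, and the path begins

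$$
\tilde a\ \cdots\ \tilde w\ \tilde u\ \tilde v\ \cdots\ \tilde w'\ \tilde u' .
$$

Here $\tilde w\tilde u$ and $\tilde w'\tilde u'$ belong to $\tilde M$, and $uv$ belongs to $M$. The projection is injective up to $\tilde w'$. The three neighbors $w,v,w'$ of $u$ are distinct. In particular, $v=w'$ would give $\tilde v$ two neighbors with the same projection.

Between $\tilde u$ and $\tilde u'$, the path leaves the block of radius $R$ around the lattice site of $\tilde u$. Let $\tilde f$ be the first edge that does so. Since $\ell\ge2R+1$, both of its ends have distance at least $R$ from every lift of $u$.

Delete the edges $\tilde w\tilde u$, $\tilde w'\tilde u'$, and $\tilde f$ from their matchings, using the projection $f$ if that edge belongs to $M$. Then switch two pieces of the path: the piece from $\tilde a$ to $\tilde w$, and the piece from the outer end of $\tilde f$ to $\tilde w'$. This is allowed because their projections are disjoint and self-avoiding. Whichever matching contained $\tilde f$, the result is

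$$
\tilde M\text{ misses }\tilde a,\tilde f^\circ,\tilde u,\tilde u',\qquad M\text{ misses }w,w',f^\bullet,b .
$$

Given $\tilde u,\tilde u',w,w',\tilde f$, this operation can be undone. The switched pieces are the alternating paths that now start at $\tilde w$ and $\tilde w'$. The second ends at $\tilde f^\bullet$ if $\tilde f$ came from $\tilde M$, and at $\tilde f^\circ$ otherwise. The weight that has been removed is $\omega(\tilde f)\,\omega(wu)\,\omega(w'u)$.

To obtain a finite sum over the time of $u$, one of the last two factors must belong to a hop. If $wu$ and $w'u$ are both straight, then $uv$ is a hop. In this case we also replace $uv$ by $uw$ in the final matching $M$. It then misses $v,w'$ in place of $w,w'$, and the removed weight is $\omega(\tilde f)\,\omega(vu)\,\omega(w'u)$. This step can also be undone, since $uw$ is the other straight edge at $u$.

Each unordered pair of missed neighbors thus arises in at most three ways: from its two orderings and from this replacement. Applying Lemma 1 to both matchings gives

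$$
\begin{aligned}
W_{\rm I}\le{}&\sum_{\tilde a}\ \sum_{\tilde u,\tilde u'}\ \sum_{\tilde f}\ \sum_{\{w,w'\}}3\,\omega(\tilde f)\,\omega(wu)\,\omega(w'u)\\
&\times\big[\tilde g(\tilde a,\tilde u)\,\tilde g(\tilde f^\circ,\tilde u')+\tilde g(\tilde a,\tilde u')\,\tilde g(\tilde f^\circ,\tilde u)\big]\\
&\times\big[g(w,f^\bullet)\,g(w',b)+g(w',f^\bullet)\,g(w,b)\big].
\end{aligned}
\tag{18}
$$

Here $\tilde u\ne\tilde u'$ have the same projection, $\tilde f$ leaves the block around $\tilde u$, and at least one of $wu,w'u$ is a hop.

*Family (II).* The first repeated vertex is again entered by an edge of $\tilde M$, so now $u$ is white. If $\tilde u\ne\tilde a$, the same operations leave $M$ without $a,f^\circ,w,w'$ and $\tilde M$ without $\tilde u,\tilde u',\tilde f^\bullet,\tilde b$. They can be undone in the same way, and this also recovers $\tilde a$. We obtain Eq. (18) with a sum over $\tilde b$ in place of $\tilde a$, and with the two brackets replaced by

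$$
\big[\tilde g(\tilde u,\tilde f^\bullet)\,\tilde g(\tilde u',\tilde b)+\tilde g(\tilde u',\tilde f^\bullet)\,\tilde g(\tilde u,\tilde b)\big]
\big[g(a,w)\,g(f^\circ,w')+g(a,w')\,g(f^\circ,w)\big].
\tag{19}
$$

If $\tilde u=\tilde a$, only $\tilde f$ and $\tilde w'\tilde u'$ are deleted, and only the second piece is switched. This contributes $\omega(\tilde f)\,\omega(w'a)\,g(f^\circ,w')$ times the first bracket of Eq. (19), summed over $\tilde a,\tilde u',\tilde b,\tilde f,w'$.

*Limits.* Place $a$ at the origin at time zero. Multiply Eq. (17) by $\varepsilon/K$ and sum over the copy index of $a$ and over all $b$. The left side becomes at least $q|\chi-\tilde\chi|$. By Eq. (12), the ingredients of Eq. (18) behave as follows.

1. The sum over $b$, with the factor $\varepsilon$, gives $\chi$.
2. The sums over the copy index of $a$, over $\tilde a$, and over $\tilde u$ give $qK\tilde\chi/\varepsilon$. This holds for both terms, since $\sum_{\tilde a}\tilde g(\tilde a,\tilde u')=\sum_{\tilde a}\tilde g(\tilde a,\tilde u)$.
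3. The pairs $\{w,w'\}$ have total weight at most $3\cdot2\,\varepsilon\,[U(K-1)/2+zJ]+O(\varepsilon^2)$. To leading order in $K$ this is $3\varepsilon UK$, with $w,w'$ on the lattice site of $u$.
4. The sum over $\tilde f$ gives $KJ$ times a time integral and a sum over both orientations of each bond in $\partial B_R$. Since $R\ge2$, the two Green functions attached to $\tilde f$ connect different lattice sites, and together they carry a factor $K^{-2}$.
5. There are four terms and $q-1$ choices of $\tilde u'$.

The powers of $\varepsilon$ and $K$ cancel. Equation (19) gives the same result. The case $\tilde u=\tilde a$ has no sum over $u$, and its weights $\omega(w'a)$ sum to $2+O(\varepsilon)$. It is therefore $O(1/K)$ and disappears. We arrive at

$$
|\chi-\tilde\chi|\le12\,(q-1)\,U\,\mathcal B\,\chi\tilde\chi ,
\tag{20}
$$

where

$$
\mathcal B=J\sum_{\langle u,v\rangle\in\partial B_R}\int d\tau\,[G(0,u;\tau)+G(0,v;\tau)]\,\max_{|y|\ge R}\tilde G(0,y;-\tau).
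$$

A change of chemical potential multiplies $G(\tau)$ and $\tilde G(\tau)$ by $e^{(\mu-\mu_0)\tau}$. The two factors in $\mathcal B$ have opposite time arguments, so $\mathcal B$ does not depend on $\mu$.

Finally, $B_R$ embeds in $\Lambda$, so each bond of $\Lambda$ is the image of at most two bonds of $\partial B_R$. Each site therefore occurs at most $2z$ times in the sum, and $\mathcal B\le2zJ\,T_R(\mu_0)\tilde S_R(\mu_0)$. ∎

### (iii) From susceptibilities to boundaries

We need two properties of $\chi$. With $\hat b=|\Lambda|^{-1/2}\sum_x\hat b_x$, let $\rho_+$ and $\rho_-$ be the spectral measures of $\hat H-E_\Psi$ in the states $\hat b^\dagger\Psi$ and $\hat b\Psi$. Their supports start at $\delta_+$ and $\delta_-$, and $\chi=\int(d\rho_++d\rho_-)/\zeta$, where $\zeta$ is the excitation energy.

First, by Perron-Frobenius, $\rho_\pm$ has an atom at $\delta_\pm$ whose weight is positive and continuous for $J>0$. Hence $\chi$ diverges at both edges of the lobe.

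Second, let $m_\pm$ be the total masses of $\rho_\pm$. The commutators $[\hat b,\hat b^\dagger]$ and $[\hat b,[\hat H,\hat b^\dagger]]$ give

$$m_+-m_-=1,\qquad \int\zeta\,(d\rho_++d\rho_-)=2nU-\mu-zJ .$$

Consequently,

$$
\begin{aligned}
\delta_+\delta_-\chi&\le\delta_-m_++\delta_+m_-=\delta_+m_++\delta_-m_-+\delta_--\delta_+\\
&\le2nU-(\mu_-+zJ)-\delta_+\le2nU .
\end{aligned}
\tag{21}
$$

Now let $\eta$ denote the right side of Eq. (16), and suppose $\delta_\pm\ge\delta$ for $\Lambda$ at $\mu_0$. Let $\mu$ increase to the smaller of $\mu_+$ and $\tilde\mu_+$. One inverse susceptibility tends to zero, so the other is at most $\eta$ in the limit. Apply Eq. (21) to the latter cluster. Its distance to the upper edge is $|\mu_+-\tilde\mu_+|$. Its distance to the lower edge is at least $\mu_+-\mu_0$ if it is $\tilde\Lambda$, and at least $\mu_0-\mu_-$ if it is $\Lambda$. The lower boundaries are treated in the same way, and we obtain

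$$
|\mu_\pm-\tilde\mu_\pm|\le2nU\eta/\delta .
\tag{22}
$$

*The test controls all larger clusters.* Suppose $\Lambda_L$ passes the test up to $J$. By continuity, there is a $\kappa>0$ such that the closed strip

$$0\le J'\le J+\kappa,\qquad |\mu-\mu_0(J')|\le\kappa$$

lies in its lobe and has $\varphi<1$. Let $\Lambda'$ be any larger periodic cluster. The part of the strip inside the lobe of $\Lambda'$ is relatively open and contains the segment $J'=0$. It is also closed, because Eq. (15) bounds $\chi'$ on it, while $\chi'$ would diverge at an edge. It is therefore the whole strip. Every larger cluster has a gap of at least $2\kappa$ up to $J+\kappa$, and so $J<J_c$.

*Repeated doubling.* Assume also that $\mathcal E_L\le\Delta_L/4$, and fix $\mu_0$ at the center of the lobe of $\Lambda_L$. Apply Lemma 3 to $\Lambda_{2^kL}$ and $\Lambda_{p2^kL}$ with $R=2^k(r+1)$. This is admissible because $2^k\ell\ge2^k(2r+3)\ge2R+1$.

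If $\mu_0$ is at least $\Delta_L/4$ away from both edges of the lobe of $\Lambda_{2^kL}$, Eqs. (15), (16), and (22) give

$$
|\mu_\pm(p2^kL)-\mu_\pm(2^kL)|\le192\,(p^d-1)\,z\,n(n+1)\,\frac{U^2J\chi}{\Delta_L(1-\varphi)}\,\varphi^{2^{k+1}} .
\tag{23}
$$

For $p=2$, the right sides sum over $k\ge0$ to at most $\mathcal E_L$, since $\sum_k\varphi^{2^{k+1}}\le\varphi^2/(1-\varphi)$. The distance of $\mu_0$ from the edges is initially $\Delta_L/2$. By induction, it stays at least $\Delta_L/4$ for every $k$. Thus $\mu_\pm(2^kL)$ converges as $k\to\infty$, and its limit lies within $\mathcal E_L$ of $\mu_\pm(L)$.

This limit is the same for any two sizes $L,L'$ that satisfy the assumptions. Indeed, Eq. (23) with $p=L'$ shows that $\mu_\pm(2^kLL')-\mu_\pm(2^kL)\to0$, and $L$ and $L'$ can be interchanged.

*Large clusters pass the test.* Every bond belongs to at most one $\partial B_s$, so $\sum_{s=0}^r\varphi_s\le zJ\chi$. Put $\xi_L=\lceil e\,zJ\chi\rceil$. If $\xi_L\le r$, some $s<\xi_L$ has $\varphi_s\le1/e$. Equation (15) with $\Lambda'=\Lambda$ then gives

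$$
\varphi\le zJ\,T_r\le zJ\chi\,e^{-\lfloor r/\xi_L\rfloor}\le\xi_L\,e^{-r/\xi_L}.
\tag{24}
$$

If $\xi_L>r$, the final bound follows directly from $\varphi\le zJ\chi\le\xi_L/e$. At the center of the lobe, Eq. (21) gives $\chi\le8nU/\Delta_L^2$, and hence

$$\xi_L\le1+8e\,znJU/\Delta_L^2 .$$

Now let $J<J_c$. By Eq. (9), $\Delta_L$ is bounded below on $[0,J]$, uniformly for large $L$. By Eq. (24), every large cluster passes the test up to $J$, and $\mathcal E_L\to0$. The common limit of the doubling sequences is therefore the limit of $\mu_\pm(L)$ along all $L$. This proves its existence and completes the proof of Theorem 2.

Finally, $\Delta_L\to\Delta>0$ and $8e<22$ imply $\xi_L\le\xi$ for large $L$. Since $2r\ge\ell-4$, Eq. (24) gives $\varphi^2\le\xi^2e^{-(\ell-4)/\xi}$. Inserting this into Eq. (8) proves Theorem 1. ∎

## V. Conclusions

We have shown that periodic clusters give the boundaries of every Mott lobe with exponential accuracy, at all couplings below the tip. Coupling the cluster self-consistently to a mean field leaves the algebraic error of Eq. (5). Using the mean-field response only as a test gives the two-sided bound (11) and removes the need for extrapolation. The accuracy survives at the edge of the lobe, where the susceptibility diverges, because the finite-size correction is bounded by a loop that does not depend on the chemical potential.

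The result has limits. The constants in Eqs. (8) and (10) are not optimized, and except at small $J/U$ we expect the bound to be informative only for clusters beyond the reach of exact diagonalization. Errors from a truncated basis or from sampling must be controlled separately. At the tip itself, we obtain convergent lower bounds on $J_c$ but no rate, and we make no statement about superfluid order outside the lobe. Finally, the proof uses on-site repulsion and unfrustrated tunneling. Extended Hubbard models and magnetic fluxes remain open for this approach.

## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] M. Greiner, O. Mandel, T. Esslinger, T. W. Hänsch, and I. Bloch, Nature **415**, 39 (2002).

[3] B. Capogrosso-Sansone *et al.*, Phys. Rev. B **75**, 134302 (2007); Phys. Rev. A **77**, 015602 (2008).

[4] J. K. Freericks and H. Monien, Phys. Rev. B **53**, 2691 (1996).

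[5] T. McIntosh, P. Pisarski, R. J. Gooding, and E. Zaremba, arXiv:1111.4102.

[6] D.-S. Lühmann, *Cluster Gutzwiller method for bosonic lattice systems*, arXiv:1302.6761.

[7] D. Yamamoto, A. Masaki, and I. Danshita, Phys. Rev. B **86**, 054516 (2012).

[8] S. Yang, S. Yue, and Z. Lin, arXiv:2611.04936.

[9] R. Fernández, J. Fröhlich, and D. Ueltschi, *Mott transition in lattice boson models*, arXiv:math-ph/0509060.

[10] S. Farhat, M. Lemm, D. Périce, and S. Petrat, arXiv:2612.31448.

[11] Z. Wang, M. Foss-Feig, and K. R. A. Hazzard, arXiv:2009.12032.

[12] M. Lüscher, Commun. Math. Phys. **104**, 177 (1986).

[13] L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, *Geometric correlation inequalities for the quantum XY and dimer models*, arXiv:2612.37706.

[14] E. Michta and G. Slade, arXiv:2107.14170.

[15] Y. Liu, R. Panis, and G. Slade, arXiv:2405.17353.

[16] B. Simon, Commun. Math. Phys. **77**, 111 (1980).

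[17] E. H. Lieb, Commun. Math. Phys. **77**, 127 (1980).

[18] H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).

[19] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973).

[20] M. Aizenman, M. Laínz Valcázar, and S. Warzel, arXiv:1609.02824.
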